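\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{A Short Proof of Exponential Quantum Advantage\\
in Number-on-Forehead Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wu, and Yang showed that the Interleaved Unitary Product problem has a
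three-party Number-on-Forehead (NOF) protocol with $O(\log n)$ qubits in the
one-clean-qubit model, while randomized protocols need
$\widetilde\Omega(n^{1/32})$ bits. We give a short proof of this separation.
It also raises the lower bound to $\widetilde\Omega(n^{1/12})$.

The earlier proof breaks each cylinder intersection into regular and sparse
pieces by a recursive decomposition. We examine a single extremal counterexample,
whose maximality supplies all the regularity that is needed. The only result we
import is the two-party rectangle estimate of Arunachalam, Girish, and Lifshitz,
which the earlier proof also imports. Every three-party step is proved here from
elementary inequalities.
\end{abstract}

\section{Introduction}

How much structure theory does it take to separate quantum from classical
communication among three players? For two players, exponential separations for
partial functions go back to Raz~\cite{Raz99}. Arunachalam, Girish, and
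Lifshitz~\cite{AGL24} obtained one in which the quantum protocol starts with
just one pure qubit, in the model of~\cite{KnL98,KlL18}. Their classical lower
bound comes down to one inequality about rectangles.

\paragraph{Three players.}
In the Number-on-Forehead (NOF) model~\cite{CFL83}, the input has three parts and
each player misses only one of them. Rectangles are replaced by cylinder
intersections, which are far less well understood. The usual tool for them is
discrepancy, and it cannot give a separation because it applies to quantum
protocols too.

\paragraph{The known separation.}
Wang, Wu, and Yang~\cite{WWY26} recently overcame this difficulty. They pass
from the two-party inequality to cylinder intersections through the matrix
decomposition of Abboud, Fischer, Kelley, Lovett, and Meka~\cite{AFKLM24} and the
uniformity estimate of Kelley, Lovett, and Meka~\cite{KLM24}. Both are
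substantial results in their own right, so one may ask:
\begin{quote}
\centering\itshape
Can the NOF lower bound be derived directly from the two-party inequality?
\end{quote}
We show that it can.

\subsection{Our contributions}

The problem, including its constants and its encoding, is that of~\cite{WWY26}.

\begin{definition}[Interleaved Unitary Product (IUP) problem]
An instance is a list of ten complex $m\times m$ matrices, split as
\[
X=(A_1,C_1,A_2,C_2),\qquad Y=(B_1,D_1,B_2,D_2),\qquad Z=(E_1,E_2).
\]
Alice knows $(Y,Z)$, Bob knows $(X,Z)$, and Charlie knows $(X,Y)$. Put
$W=A_1B_1C_1D_1E_1A_2B_2C_2D_2E_2$. Suppose that
$\|U^\dagger U-I_m\|_{\mathrm F}\le10^{-4}$ for each of the ten matrices $U$.
Then the instance is a $1$-input if $\operatorname{Re}\Tr(W)/m\ge0.9$, and a
$0$-input if $\operatorname{Re}\Tr(W)/m\le0.1$. On all other instances any answer
is allowed.
\end{definition}

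Each of $X,Y,Z$ is written with $n$ bits, and $m=\Theta(\sqrt{n/\log n})$. The
upper bound is due to~\cite{WWY26}. We repeat its short proof in
Section~\ref{sec:quantum} so that the whole separation is in one place.

\begin{theorem}[Quantum upper bound]\label{thm:quantum}
IUP can be solved with bounded error and $O(\log n)$ qubits of NOF communication,
by a constant number of independent runs of a one-clean-qubit protocol.
\end{theorem}

Our contribution is the proof of the next theorem, which appears
in~\cite{WWY26} with exponent $1/32$.

\begin{theorem}[Randomized lower bound]\label{thm:classical}
The bounded-error randomized NOF communication complexity of IUP, with
unrestricted interaction, is $\Omega\bigl((n/\log n)^{1/12}\bigr)$.
\end{theorem}

The proof uses no theorem from~\cite{WWY26}, \cite{AFKLM24}, or~\cite{KLM24}.
It has no decomposition, recursion, or division into regular and sparse cases,
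and it does not approximate measurable functions by step functions. Its core is
Theorem~\ref{thm:transfer}, a statement about arbitrary finite probability spaces
that is proved in about two pages.

\subsection{Related work}

Before~\cite{WWY26}, exponential quantum advantages in the NOF model were known
for relations against protocols with limited interaction, through work of
Gavinsky and Pudl\'ak~\cite{GP08} and of Yang and Zhang~\cite{YZ25,YZ26}.

Several of our ingredients have earlier sources. The hard distributions and the
form of the corruption bound are those of~\cite{WWY26}.
Appendix~\ref{app:moment} adapts the moment expansion behind their grid-norm
bound, but reaches a conclusion without grid norms. Passing to a sub-box whose
faces carry spread functions is an idea of Kelley, Lovett, and
Meka~\cite{KLM24}, who built on Kelley and Meka~\cite{KM23}. The flat norm is due
to Kelley and Lyu~\cite{KL25}, and Lemma~\ref{lem:flat} is a variant of their
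sifting lemma. Lemma~\ref{lem:reflect} is the decoupling inequality
of~\cite{KLM24} preceded by a reflection. The reflection does the job of the
spectral positivity step in those papers.

These methods show that a sparse cylinder intersection stays sparse under a
pseudorandom distribution, with a polynomial loss in the exponent. A randomized
lower bound needs a much tighter comparison, which is why~\cite{WWY26} uses a
decomposition. What is new here is the extremal problem~\eqref{eq:score}, which
gives the comparison up to a constant factor in one step.

\subsection{Technical overview}

\paragraph{Hard distributions and corruption bound.}
Let $\mu_0$ draw the ten matrices independently from $\SU(m)$, and let $\mu_1$
condition them on $W=I_m$. For $p=\Theta(m^{1/6})$ and a constant $\alpha$, we
show that each cylinder intersection $c=f(y,z)g(x,z)h(x,y)$ satisfies
$\mu_1(c)\le\alpha\mu_0(c)+2^{-\Omega(p)}$. Write $f\circ g$ and $f\bullet g$ for
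the averages of $fg$ given $(x,y)$, under $\mu_0$ and $\mu_1$ respectively.

\paragraph{Step 1. Compare moments.}
The two-party inequality gives
$\|f\bullet g\|_p\le8\|f\circ g\|_p+2^{-p^2}$. Nothing else about unitary matrices
is used in the corruption bound.

\paragraph{Step 2. Choose an extremal counterexample.}
If the corruption bound fails, we choose a box and a cylinder intersection in it
to maximize a score. The score rewards a large excess of $\mu_1$ over
$\alpha\mu_0$ and a large box. It also rewards small flat norms $\|f\|_*$ and
$\|g\|_*$, which measure density on the densest large rectangle.

\paragraph{Step 3. Use maximality.}
Project the excess onto the face of $f$. The projection is not concentrated on a
rectangle, or we would shrink the box. It is not concentrated on a very sparse
part of $f$, or we would shrink $f$. So, after truncation, it is an evenly spread
function below $f$ whose mean is a constant fraction of $\|f\|_*$. The same holds
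for $g$.

\paragraph{Step 4. Reach a contradiction.}
These two functions force $f\circ g=\Omega(\|f\|_*\|g\|_*)$ almost everywhere on a
set that carries half of the excess. By Step~1,
$f\bullet g=O(\|f\|_*\|g\|_*)$ almost everywhere. For large $\alpha$, this leaves
too little excess.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$, and $r_+=\max\{r,0\}$. Every point of a finite
probability space is assumed to have positive mass, and $\mu(S)$ is the measure
of a set $S$. Products of spaces carry the product measure, and
$\|u\|_p=(\E|u|^p)^{1/p}$. A \emph{rectangle} is a product of two nonempty sets,
and a \emph{box} is a product of three. For functions $u$ on $\cY\times\cZ$ and
$v$ on $\cX\times\cZ$, put
\[
\bar u(y)=\E_z\,u(y,z),\qquad (u\circ v)(x,y)=\E_z\,u(y,z)v(x,z).
\]
In particular, $u\circ u$ is a function on $\cY\times\cY$.

\paragraph{Communication complexity.}
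Randomized protocols use public coins and a shared blackboard, and err with
probability at most $1/3$ on each $0$-input and $1$-input. A \emph{cylinder
intersection} is a function $f(y,z)g(x,z)h(x,y)$ with $f,g,h$ Boolean. Once the
coins are fixed, the acceptance indicator of a $t$-bit protocol is a sum of at
most $2^t$ cylinder intersections, one for each accepting transcript.

\paragraph{Input representations.}
The real and imaginary parts of each entry are multiples of
$2^{-\lceil\log n\rceil}$ in $[-2,2)$, stored in $\lceil\log n\rceil+2$ bits
each. Unused bits are ignored. We need one perturbation estimate. If
$U_1,\dots,U_{10}$ are unitary and $\|U_i'-U_i\|_{\mathrm{op}}\le\sigma$ for all
$i$, then expanding the product gives
\begin{equation}\label{eq:perturb}
\tfrac1m\bigl|\Tr(U_1'\cdots U_{10}')-\Tr(U_1\cdots U_{10})\bigr|
\le(1+\sigma)^{10}-1.
\end{equation}

\paragraph{Quantum communication.}
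A one-clean-qubit protocol~\cite{KlL18} has a single register, initially in the
state $|0\rangle\langle0|\otimes I_d/d$ with $d$ a power of two. The players pass
it around and apply unitaries that depend on their views. A fixed measurement
ends the run.

\section{Quantum protocol}\label{sec:quantum}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
The singular values of each input matrix $U$ are within $10^{-4}$ of $1$. Hence
the unitary $\widetilde U=U(U^\dagger U)^{-1/2}$ is within $10^{-4}$ of $U$ in
operator norm. Let $\widetilde W$ be the corresponding product.
By~\eqref{eq:perturb}, $|\Tr\widetilde W-\Tr W|<0.002m$.

Pad each $\widetilde U$ with an identity block to dimension
$d=2^{\lceil\log m\rceil}<2m$, and run the Hadamard test. That is, apply a
Hadamard gate to the clean qubit and use it to control the ten unitaries, from
the rightmost factor to the leftmost. Each is applied by a player who sees it.
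Measuring the control in the Hadamard basis gives $+$ with probability
\[
\frac12+\frac{\operatorname{Re}\Tr\widetilde W+d-m}{2d}.
\]
The values on $1$-inputs and on $0$-inputs lie in two known intervals at distance
at least $0.796m/(2d)>0.19$. A constant number of runs therefore distinguishes
them. Each run sends the $(1+\log d)$-qubit register at most nine times.
\end{proof}

\section{Randomized lower bound}

Throughout this section $n$ is sufficiently large. We use two distributions on
$(X,Y,Z)$.
\begin{enumerate}
\item Under $\mu_0$, the ten matrices are independent and Haar distributed in
$\SU(m)$.
\item Under $\mu_1$, the first nine factors of $W$ are drawn in the same way, and
$E_2=(PE_1Q)^{-1}$, where $P=A_1B_1C_1D_1$ and $Q=A_2B_2C_2D_2$.
\end{enumerate}
The pair $(X,Y)$ has the same law in both cases. So does $Z$, because $P$ is Haar
distributed and independent of $(E_1,Q)$.

Round all entries to the nearest point of the input grid. Call the resulting
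strings $(x,y,z)$, and their laws $\widetilde\mu_0$ and $\widetilde\mu_1$. The
following routine fact is checked in Appendix~\ref{app:additional}.

\begin{claim}\label{claim:round}
A sample from $\widetilde\mu_1$ is always a $1$-input. A sample from
$\widetilde\mu_0$ is a $0$-input with probability $1-o(1)$.
\end{claim}

\begin{lemma}[Corruption bound]\label{lem:corruption}
Let $\alpha=10^{14}$. There is an integer $p=\Theta(m^{1/6})$ such that
\[
\widetilde\mu_1(c)\le\alpha\,\widetilde\mu_0(c)+2^{-p/100}
\]
for every cylinder intersection $c$, where $\widetilde\mu_j(c)$ is the mean of $c$
under $\widetilde\mu_j$.
\end{lemma}

We first deduce the lower bound, and prove the lemma in
Section~\ref{sec:corruption}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Repeat a given protocol a constant number of times to bring its error below
$1/(10\alpha)$, and let $t$ be the resulting cost. Sum
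Lemma~\ref{lem:corruption} over the accepting transcripts and average over the
coins. With Claim~\ref{claim:round}, this gives
\[
0.9\le\Pr_{\widetilde\mu_1}[\text{accept}]
\le\alpha\Pr_{\widetilde\mu_0}[\text{accept}]+2^{t-p/100}
\le0.1+o(1)+2^{t-p/100}.
\]
Thus $t\ge p/100-1=\Omega(m^{1/6})=\Omega((n/\log n)^{1/12})$.
\end{proof}

\subsection{Corruption bound via an extremal argument}\label{sec:corruption}

Let $\cX,\cY,\cZ$ be finite probability spaces. Given a weight
$w:\cX\times\cY\times\cZ\to[0,\infty)$, define
\[
(f\bullet g)(x,y)=\E_z\,w(x,y,z)f(y,z)g(x,z).
\]

\begin{theorem}[From moments to cylinder intersections]\label{thm:transfer}
Let $\alpha=10^{14}$, and let $p$ be an even integer larger than a suitable
absolute constant. Suppose that all Boolean $f$ and $g$ satisfy
\begin{equation}\label{eq:hyp}
\|f\bullet g\|_p\le8\|f\circ g\|_p+2^{-p^2}.
\end{equation}
Then $\E[wc]\le\alpha\,\E[c]+2^{-p/100}$ for every cylinder intersection $c$.
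\end{theorem}

For IUP, let $\cX,\cY,\cZ$ be the supports of the strings $x,y,z$, equipped with
their laws. The product measure is then $\widetilde\mu_0$, and $\widetilde\mu_1$
is supported on the same product. Take $w=\widetilde\mu_1/\widetilde\mu_0$. The
next lemma is derived from the two-party inequality in Appendix~\ref{app:moment}.

\begin{lemma}[Moment comparison]\label{lem:moment}
There is an absolute constant $\kappa>0$ such that, for this $w$, all integers
$p\ge1$, and all Boolean $f$ and $g$,
\[
\|f\bullet g\|_p\le8\|f\circ g\|_p+7e^{-\kappa\sqrt m/p}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corruption}]
Let $p$ be the largest even integer with $2p^3\le\kappa\sqrt m$. Then
$7e^{-\kappa\sqrt m/p}\le7e^{-2p^2}\le2^{-p^2}$. So~\eqref{eq:hyp} holds, and
Theorem~\ref{thm:transfer} applies.
\end{proof}

It remains to prove Theorem~\ref{thm:transfer}. Fix an even $p\ge2$ and put
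$\eta=1/(2p)$.

\subsubsection{Two matrix inequalities}

\begin{definition}[Flat norm~\cite{KL25}]
For $u:\cY\times\cZ\to[0,1]$, let
\[
\|u\|_*=\max_{\text{rectangles }R}\ \frac{\E[u\one_R]}{\mu(R)^{1-\eta}}.
\]
\end{definition}

Two properties are immediate. The flat norm is monotone in $u$ and at most $1$.
Restricting $u$ to a rectangle of measure at least $\rho$, with the conditional
measure, multiplies the flat norm by at most $\rho^{-\eta}$.

The first lemma bounds a product from above, and the second will bound it from
below. In both, $u:\cY\times\cZ\to[0,1]$ and $v:\cX\times\cZ\to[0,1]$ are
arbitrary.

\begin{lemma}\label{lem:flat}
$\|u\circ v\|_p\le4^{1/p}\,\|u\|_*\,\|v\|_*^{1-\eta}$.
\end{lemma}

\begin{proof}
Given $\phi:\cZ\to[0,1]$, put $\psi(y)=\E_z\,u(y,z)\phi(z)$ and
$K=\|u\|_*(\E\phi)^{1-\eta}$. For $\theta>0$ and $S=\{\psi>\theta\}$, the
definition of the flat norm and Jensen's inequality give
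\[
\theta\mu(S)\le\int_0^1\E\bigl[u\one_{S\times\{\phi>r\}}\bigr]\,dr
\le\|u\|_*\,\mu(S)^{1-\eta}\int_0^1\mu(\phi>r)^{1-\eta}\,dr
\le K\mu(S)^{1-\eta}.
\]
So $\mu(\psi>\theta)\le(K/\theta)^{2p}$, and
$\E\psi^p\le K^p+\int_K^\infty p\theta^{p-1}(K/\theta)^{2p}\,d\theta=2K^p$.

Apply this with $\phi=v(x,\cdot)$ and average over $x$. By Jensen's inequality,
\[
\|u\circ v\|_p\le2^{1/p}\|u\|_*\,\|\bar v^{\,1-\eta}\|_p
\le2^{1/p}\|u\|_*\,\|\bar v\|_p^{1-\eta}.
\]
The same estimate for $v$, with $\phi=1$, gives
$\|\bar v\|_p\le2^{1/p}\|v\|_*$.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
The function $\Delta(x,y)=2\bar u(y)\bar v(x)-(u\circ v)(x,y)$ satisfies
\[
\|\Delta\|_p^2\le\|u\circ u\|_p\,\|v\circ v\|_p.
\]
\end{lemma}

\begin{proof}
Reflect each row of $v$ about its mean, that is, put
$v'(x,z)=2\bar v(x)-v(x,z)$. Then $u\circ v'=\Delta$ and $v'\circ v'=v\circ v$.
Since $p$ is even,
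\[
\|\Delta\|_p^p=\E_{z_1,\dots,z_p}\Bigl[\Bigl(\E_y\prod_{j=1}^pu(y,z_j)\Bigr)
\Bigl(\E_x\prod_{j=1}^pv'(x,z_j)\Bigr)\Bigr].
\]
The two factors have mean squares $\|u\circ u\|_p^p$ and $\|v'\circ v'\|_p^p$.
Apply Cauchy--Schwarz.
\end{proof}

\subsubsection{The extremal counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $\epsilon=2^{-p^2}$ and $\tau=2^{-p/25}$. Numerical inequalities below are
asserted for sufficiently large $p$. Suppose that some cylinder intersection $c$
has $\E[(w-\alpha)c]>2^{-p/100}$.

\paragraph{Step 1. Maximize a score.}
A \emph{configuration} is a box $\cB=\cX'\times\cY'\times\cZ'$ together with
Boolean functions $f,g,h$ on $\cY'\times\cZ'$, $\cX'\times\cZ'$, and
$\cX'\times\cY'$. From now on, averages, measures, norms, and the products
$\circ$ and $\bullet$ use the conditional measures on the box. The one exception
is $\mu(\cB)$, which is the measure of the box in the original space. Define the
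\emph{excess} $\lambda$ and the \emph{score} $\Psi$ by
\begin{equation}\label{eq:score}
\lambda=\E[(w-\alpha)fgh],\qquad
\Psi=\frac{\mu(\cB)^{\eta}\,\lambda^3}{\|f\|_*\,\|g\|_*}.
\end{equation}
We consider only \emph{admissible} configurations, meaning those with
$\mu(\cB)\lambda\ge2\epsilon$. For these, $f$ and $g$ are nonzero, so the score is
defined. The function $c$ on the whole space gives an admissible configuration of
score greater than $2^{-3p/100}$. There are finitely many configurations, so we
may fix an admissible one of maximum score.

Extending $f$ and $g$ by zero to the original spaces multiplies both
$\|f\bullet g\|_p$ and $\|f\circ g\|_p$ by the same factor. This factor is the
original measure of $\cZ'$ times the $p$-th root of that of $\cX'\times\cY'$, so
it is at least $\mu(\cB)$. Hence~\eqref{eq:hyp} gives, on the box,
\begin{equation}\label{eq:local}
\|f\bullet g\|_p\le8\|f\circ g\|_p+\epsilon/\mu(\cB).
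\end{equation}
We have $\lambda\le\|f\bullet g\|_p$ and $\epsilon/\mu(\cB)\le\lambda/2$. Also
$\|f\circ g\|_p\le2\min\{\|f\|_*,\|g\|_*\}$, by Lemma~\ref{lem:flat} in both
orders. Therefore
\[
\lambda\le32\min\{\|f\|_*,\|g\|_*\}\le32,
\qquad\text{and so}\qquad
2^{-3p/100}<\Psi\le2^{10}\mu(\cB)^\eta\lambda.
\]
Set $a=10^{-6}\|f\|_*$ and $b=10^{-6}\|g\|_*$. The last display shows that
\begin{equation}\label{eq:large}
\min\{\lambda,\ a,\ b,\ \mu(\cB)^\eta\}\ge2^{-35}\cdot2^{-3p/100}\ge\tau.
\end{equation}
In particular $\mu(\cB)\lambda\ge\tau^{2p+1}$. Since $\tau^{4p+1}\ge2\epsilon$,
any modification that multiplies $\mu(\cB)\lambda$ by at least $\tau^{2p}$ leaves
the configuration admissible.

\paragraph{Step 2. The marginals of the excess are spread.}
Let $F(y,z)$, $G(x,z)$, and $H(x,y)$ be the averages of $(w-\alpha)fgh/\lambda$
over the missing variable. Each has mean $1$. Each is also nonnegative. For
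example, if $F(y,z)<0$, then resetting $f(y,z)$ to $0$ would increase $\lambda$
without increasing $\|f\|_*$.

We claim that every rectangle $R\subseteq\cY'\times\cZ'$ of measure
$\rho\ge\tau^{2p}$ satisfies
\begin{equation}\label{eq:spread}
\E[F\one_R]\le\rho^{1-\eta}.
\end{equation}
Suppose that $\theta=\E[F\one_R]>\rho^{1-\eta}$, and restrict the configuration to
$\cX'\times R$. This multiplies $\mu(\cB)$ by $\rho$, the excess by $\theta/\rho$,
and each flat norm by at most $\rho^{-\eta}$. The result is admissible, since
$\theta\ge\tau^{2p}$. The score is multiplied by at least
$\rho^{3\eta}(\theta/\rho)^3>1$, contrary to maximality.

\paragraph{Step 3. Truncate the marginals.}
Define $u=\min\{1,aF\}$. Since $F$ vanishes wherever $f$ does, $0\le u\le f$.
Moreover,
\begin{equation}\label{eq:unorm}
\|u\|_*\le a.
\end{equation}
Indeed, for a rectangle $R$ of measure $\rho\ge\tau^{2p}$ we
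use~\eqref{eq:spread}. For a smaller one, $\rho^\eta\le\tau\le a$, and so
$\E[u\one_R]\le\rho\le a\rho^{1-\eta}$.

The truncation loses little. Let $s$ be the indicator of $\{aF\ge1\}$. Then
$s\le u\le f$, so $\|s\|_*\le10^{-6}\|f\|_*$. Replacing $f$ by $s$ multiplies the
excess by $\E[Fs]$. If $\E[Fs]>0.01$, the result would be admissible, and the
score would be multiplied by at least $10^6\,\E[Fs]^3>1$. Hence
\begin{equation}\label{eq:loss}
\E[Fs]\le0.01,\qquad\text{while}\qquad u\ge aF(1-s).
\end{equation}

Call $y$ \emph{bad} if $\bar u(y)<0.9a$. Let $S$ be the set of bad $y$, and let
$\sigma=\mu(S)$. Use~\eqref{eq:loss} to bound $\E u$ from below,
and~\eqref{eq:unorm} to bound the contribution of the rows outside $S$:
\[
0.99a\le\E u\le0.9a\sigma+a(1-\sigma)^{1-\eta}\le a(1-0.1\sigma+\eta).
\]
The last step uses $r^{1-\eta}\le r+\eta$ for $r\in[0,1]$. Thus
$\sigma\le0.1+10\eta$, and~\eqref{eq:loss} gives
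\[
\E[F\one_S]\le\E[u\one_S]/a+0.01\le0.9\sigma+0.01\le1/4.
\]

By symmetry, $v=\min\{1,bG\}$ satisfies $0\le v\le g$ and $\|v\|_*\le b$, and the
set of $x$ with $\bar v(x)<0.9b$ has $G$-mass at most $1/4$. Now $H$ is
nonnegative and has the same $y$-marginal as $F$ and the same $x$-marginal as
$G$. A union bound gives
\begin{equation}\label{eq:good}
\E[H\one_\Gamma]\ge1/2,\qquad\text{where}\quad
\Gamma=\{(x,y):\bar u(y)\ge0.9a,\ \bar v(x)\ge0.9b\}.
\end{equation}

\paragraph{Step 4. The excess on $\Gamma$ is too small.}
Since $a,b\ge\tau$ and $4^{1/p}\tau^{-\eta}=4^{1/p}2^{1/50}\le1.1$,
Lemma~\ref{lem:flat} gives
\[
\|u\circ u\|_p\le1.1a^2,\qquad \|v\circ v\|_p\le1.1b^2,\qquad
\|f\circ g\|_p\le1.1\cdot10^{12}ab.
\]
By Lemma~\ref{lem:reflect}, $\Delta=2\bar u\bar v-u\circ v$ has
$\|\Delta\|_p\le1.1ab$. By~\eqref{eq:large},
$\epsilon/\mu(\cB)\le\epsilon\tau^{-2p}\le\tau^2\le ab$, so~\eqref{eq:local} gives
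$\|f\bullet g\|_p\le10^{13}ab=0.1\alpha ab$. Consequently
\[
V=|\Delta|+(f\bullet g)/\alpha\qquad\text{satisfies}\qquad\|V\|_p\le1.2ab.
\]
On $\Gamma$ we have $f\circ g\ge u\circ v\ge1.62ab-|\Delta|$, and therefore
\[
\lambda H=h\cdot\bigl(f\bullet g-\alpha\,(f\circ g)\bigr)\le\alpha\,(V-1.6ab)_+.
\]
Finally, use~\eqref{eq:good} and the inequality
$(V-\theta)_+\le V^p/\theta^{p-1}$ with $\theta=1.6ab\le1$:
\[
\frac{\tau}{2}\le\frac\lambda2\le\lambda\,\E[H\one_\Gamma]
\le\alpha\,\theta\Bigl(\frac{1.2ab}{1.6ab}\Bigr)^p
\le\alpha\Bigl(\frac34\Bigr)^p.
\]
Since $\tau=2^{-p/25}$ and $2^{-1/25}>3/4$, this is false for large $p$.
\end{proof}

\section*{AI Declaration}
The argument and the text were produced by an AI system (Claude). They have not
been refereed or formally verified.

\appendix

\section{The moment comparison}\label{app:moment}

This is the one result that we quote without proof. It concerns two-party
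rectangles only.

\begin{theorem}[{\cite[Lemma~5.2]{AGL24}}]\label{thm:agl}
For some absolute constant $\kappa>0$ and all sufficiently large $m$, the
following holds with $\zeta=e^{-\kappa\sqrt m}$. If
$\phi,\psi:\SU(m)^2\to\{0,1\}$ are measurable and have Haar means
$\E\phi,\E\psi\ge\zeta$, then for independent Haar matrices $A,B,C$,
\[
\bigl|\E[\phi(A,C)\,\psi(B,(ABC)^{-1})]-\E\phi\,\E\psi\bigr|
\le0.1\,\E\phi\,\E\psi.
\]
\end{theorem}

We use it in the following form. For every $T\in\SU(m)$ and all measurable
$\phi,\psi$ with values in $[0,1]$,
\begin{equation}\label{eq:agl}
\E[\phi(A,C)\,\psi(B,D)\mid ABCD=T]\le2\,\E\phi\,\E\psi+\zeta,
\end{equation}
where the conditioning means that $D=(ABC)^{-1}T$. For Boolean functions with both
means at least $\zeta$, apply Theorem~\ref{thm:agl} to $\phi$ and
$(B,D)\mapsto\psi(B,DT)$. If one mean is below $\zeta$, then so is the left side,
because $(A,C)$ and $(B,D)$ are each a pair of independent Haar matrices. The
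general case follows by writing $\phi=\int_0^1\one[\phi>r]\,dr$, and likewise for
$\psi$.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Regard $f$ and $g$ as functions of the unrounded matrices. Under $\mu_1$, the pair
$L=(P,Q)$ is a function $L(X,Y)$ and is Haar distributed on $\SU(m)^2$. The law of
$Z$ given $(X,Y)$ depends only on $L$; call it $\nu_L$. For arbitrary $X$, $Y$,
and $L$, define
\[
N(X,Y,L)=\E_{Z\sim\nu_L}[f(Y,Z)g(X,Z)],\qquad
M(X,Y)=\E_{Z\sim\text{Haar}}[f(Y,Z)g(X,Z)].
\]
Write $\|N\|_p$ for the norm when $X$, $Y$, and $L$ are \emph{independent} and Haar
distributed. Note that $\|M\|_p=\|f\circ g\|_p$.

\paragraph{Step 1. Compare $N$ with $M$.}
Fix $X$ and $Y$. Apply~\eqref{eq:agl} to the product $PE_1QE_2=I_m$, with
$\phi(L)=\one[N>2M]$ and $\psi(Z)=f(Y,Z)g(X,Z)$. This gives
$\E_L[\phi N]\le2M\,\E\phi+\zeta$, that is, $\E_L(N-2M)_+\le\zeta$. As $N\le1$,
also $\E_L(N-2M)_+^p\le\zeta$. Averaging over $X,Y$ and using the triangle
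inequality, we obtain
\begin{equation}\label{eq:outer}
\|N\|_p\le2\|f\circ g\|_p+\zeta^{1/p}.
\end{equation}

\paragraph{Step 2. Make $L$ independent of $(X,Y)$.}
Fix $L=(P,Q)$. Conditioned on $L(X,Y)=L$, the quadruples $(A_1,B_1,C_1,D_1)$ and
$(A_2,B_2,C_2,D_2)$ are independent, with products $P$ and $Q$.
Apply~\eqref{eq:agl} to the first quadruple with the second held fixed, and then
to the second. For $\phi,\psi$ with values in $[0,1]$, the result is
\[
\E[\phi(X)\psi(Y)\mid L(X,Y)=L]\le2(2\,\E\phi\,\E\psi+\zeta)+\zeta
=4\,\E\phi\,\E\psi+3\zeta.
\]
For this fixed $L$, the function
\[
N(X,Y,L)^p=\E_{Z_1,\dots,Z_p\sim\nu_L}
\Bigl[\prod_{j=1}^pg(X,Z_j)\prod_{j=1}^pf(Y,Z_j)\Bigr]
\]
is an average of such products $\phi(X)\psi(Y)$. Applying the bound to each
product and averaging over $L$ yields
\[
\E\bigl[N(X,Y,L(X,Y))^p\bigr]\le4\|N\|_p^p+3\zeta.
\]

\paragraph{Step 3. Return to bit strings.}
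The pair $(x,y)$ has the same law under $\widetilde\mu_0$ and $\widetilde\mu_1$,
so $f\bullet g=\E_{\widetilde\mu_1}[fg\mid x,y]$. This is the conditional
expectation of $N(X,Y,L(X,Y))$ given $(x,y)$. Conditional expectation does not
increase the $L^p$ norm. Hence, by Step~2 and~\eqref{eq:outer},
\[
\|f\bullet g\|_p\le4\|N\|_p+3\zeta^{1/p}\le8\|f\circ g\|_p+7\zeta^{1/p}.\qedhere
\]
\end{proof}

\section{Additional proofs}\label{app:additional}

\begin{proof}[Proof of Claim~\ref{claim:round}]
Rounding moves a unitary matrix by at most $\sigma=m/n=o(1)$ in Frobenius norm.
The rounded matrix $U$ therefore has
$\|U^\dagger U-I_m\|_{\mathrm F}\le2\sigma+\sigma^2\le10^{-4}$.
By~\eqref{eq:perturb}, rounding changes $\Tr(W)/m$ by $o(1)$.

Under $\mu_1$ the unrounded product is $I_m$, so the rounded instance is a
$1$-input. Under $\mu_0$ the unrounded product is Haar distributed, and Schur
orthogonality gives $\E|\Tr W|^2=1$. By Markov's inequality,
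$|\Tr W|\le0.05m$ with probability at least $1-400/m^2$. In that event the rounded
instance is a $0$-input.
\end{proof}

\end{document}
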